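\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bpsi}{\overline{\psi}}

\begin{document}

\title{Exact Finite-Volume Test of the Conformal Window in QCD-like Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the infinite-volume chiral condensate of massless $\text{SU}(3)$ gauge theory, from above and below, by quantities defined in two finite boxes. The bounds yield a dimensionless variable $u(L)$ with an exact threshold. Provided the continuum limit exists, $u(L)>15$ at a single $L$ places the theory outside the conformal window. Away from phase coexistence, every chirally broken theory crosses this threshold. We have not simulated $u(L)$, and do not narrow the numerical range for the edge of the window.
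\end{abstract}

\maketitle

The long-distance behavior of an $\text{SU}(3)$ gauge theory depends on the number $N_f$ of massless quarks. For small $N_f$ a quark condensate forms. Close to the loss of asymptotic freedom, the coupling instead approaches an infrared fixed point (IRFP) \cite{BZ}. The conformal window is the range of $N_f$ in which the second behavior holds. Its lower edge, $N_f^\text{c}$, determines which theories can supply the slowly running dynamics used in composite models of the Higgs boson.

Appelquist, Fleming and Neil \cite{AFN} gave lattice evidence that $8<N_f^\text{c}<12$. Their Schr\"odinger functional coupling leveled off for $N_f=12$. For $N_f=8$ it grew past approximate estimates \cite{critical} of the strength needed to form a condensate. An IRFP has since been reported for $N_f=10$ \cite{Nf10}, while eight flavors remain in dispute. The spectrum has been interpreted as chirally broken and nearly conformal \cite{LatKMI}, but other simulations put this theory at the edge of the window or inside it \cite{Nf8,RW}. A recent functional calculation gives $N_f^\text{c}\simeq 8.5$, with a truncation range of $8.3$--$9.5$ \cite{FRG}.

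Every lattice determination must infer an infinite-volume phase from finite boxes, and a coupling that rises over a finite range does not settle the matter. The ten-flavor IRFP, for example, was found at gradient-flow coupling $g^2=15.0(5)$ after runs up to $g^2\simeq10$ had shown no sign of one \cite{Nf10,LatHC}. Rigorous tests for the breaking of a continuous symmetry do exist for spin models \cite{KLS,Chadha}, and chiral order has been proved in some gauge theories at infinite bare coupling \cite{SS}. These arguments rest on infrared bounds whose constants are set at the lattice scale. We know of no earlier finite-volume condition proved to imply chiral symmetry breaking in the continuum theory.

In this letter we derive such a condition, together with a converse. It replaces the estimated critical strength used in Ref.~\cite{AFN} by an exact threshold for a different finite-volume quantity, and it requires no extrapolation in the volume. This improves the criterion by which a theory is excluded from the window. It falls short of a new numerical bound on $N_f^\text{c}$, which would need simulations.

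Our tools are reflection positivity \cite{OS,SS}, the chessboard estimate \cite{FILS}, and the spectral representation \cite{KL}. Bounding a bulk free energy by ratios of transfer-matrix traces is an idea from lattice combinatorics \cite{CW}; see also Ref.~\cite{Bui}, where the error is a surface term in lattice units. Deducing order from correlations at finite distance follows Refs.~\cite{KLS,Chadha}. The new step is to control infinite-volume correlations with an error that remains finite when the cutoff is removed.

We begin at fixed lattice spacing $a=1$, in a box whose sides are multiples of $4$. Links are periodic and quarks are antiperiodic in all four directions. The action is
\begin{align}
S={}&-\frac{\beta}{3}\sum_p \text{Re}\tr U_p+m\sum_x\bpsi_x\psi_x \nonumber\\
&-\frac12\sum_{x,\mu}\Big[\bpsi_x\big(r-\Gamma_\mu(x)\big)U_{x,x+\hat\mu}\psi_{x+\hat\mu}\nonumber\\
&\qquad\quad+\bpsi_{x+\hat\mu}\big(r+\Gamma_\mu(x)\big)U_{x+\hat\mu,x}\psi_x\Big],
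\label{eq:S}
\end{align}
with $\beta\ge0$ and $m$ real. The choice $r=0$, $\Gamma_\mu(x)=(-1)^{x_1+\dots+x_{\mu-1}}$ gives the staggered quarks used in Ref.~\cite{AFN}. The choice $r=1$, $\Gamma_\mu=\gamma_\mu$ gives Wilson quarks and allows any $N_f$. The partition function $Z$ is symmetric in the four sides. We assume $Z\ne0$, which is automatic for massless staggered quarks and for an even number of Wilson flavors.

Let $R$ be the reflection in a plane that bisects links in direction $\mu$. Define an antilinear map $\Theta$, which reverses the order of products, by
\begin{gather}
\Theta\psi_x=-\bpsi_{Rx}\Gamma_\mu(x),\qquad
\Theta\bpsi_x=-\Gamma_\mu(x)\psi_{Rx},\nonumber\\
\Theta U^{ab}_{xy}=\big(U^{ab}_{Rx,Ry}\big)^* .
\end{gather}
For a spin matrix $B$, it sends $\bpsi_xBU_{xy}\psi_y$ to
$\bpsi_{Ry}\Gamma_\mu(y)B^\dagger\Gamma_\mu(x)U_{Ry,Rx}\psi_{Rx}$.
For $\nu\neq\mu$ we have $\Gamma_\mu(x+\hat\nu)\Gamma_\nu(x)\Gamma_\mu(x)=-\Gamma_\nu(Rx)$, so each term of $S$ goes into its mirror image. Direct substitution also shows that $\Theta^2=1$ and that two parallel reflections compose to a translation. Two perpendicular reflections anticommute on each quark field, and hence commute on Grassmann-even observables.

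Divide a box $L^4$ into $n=b^4$ blocks of side $\ell=L/b$, with $b$ even and $\ell$ a multiple of $4$. Let $X$ be a Grassmann-even, gauge-invariant polynomial in the fields inside one block. Repeated reflection in the block faces gives an unambiguous copy $X_B$ in every block $B$. We define
\begin{align}
W_L[X]&=\Big\langle\prod_B X_B\Big\rangle_L ,\\
\delta(L)&=\ln\frac{Z(L/2,L,L,L)^2}{Z(L,L,L,L)},\\
\|X\|_L&=\Big(e^{15\,\delta(L)}\,W_L[X]\Big)^{1/n}.
\end{align}
Both $W_L$ and $\delta$ will turn out to be nonnegative. The divergent vacuum energy cancels in $\delta$, which is the second R\'enyi entropy of a spatial box $L^3$ at temperature $2/L$.

Our first result is that these two boxes control all larger ones. \emph{For every $\beta\ge0$, every $m$ and every integer $s\ge1$,}
\beq
\big|\langle X\rangle_{sL}\big|\le\|X\|_L .
\label{eq:enclosure}
\eeq

To prove this we need a trace formula. Consider the terms of $-S$ that cross one reflection plane, and for the moment set the crossing links to unity. Each site $y$ on the face just above the plane contributes
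\beq
\tfrac12(\Theta\psi_y)(1-r\Gamma_\mu)\psi_y
+\tfrac12(\Theta\bpsi_y)(1+r\Gamma_\mu)^T\,\bpsi_y .
\eeq
Each link $U$ in that face contributes
\beq
\frac{\beta}{6}\sum_{ab}\Big[(\Theta U^{ab})\,U^{ab}+(\Theta U^{ab*})\,U^{ab*}\Big].
\eeq
The matrices $1\pm r\Gamma_\mu$ are positive semidefinite, so the total is a sum of terms $(\Theta f)f$. Because $(\Theta f)f\,(\Theta g)g=\Theta(fg)\,fg$, its exponential has the same form.

Restoring the crossing links amounts to a gauge transformation of the upper face. Integrating over them therefore replaces each $f$ by its gauge average. The result is also gauge invariant on the lower face, so each $\Theta f$ may be averaged too. The weight of the crossing layer becomes
\beq
\sum_i(\Theta C_i)\,C_i .
\label{eq:layer}
\eeq
Here $C_i$ depends only on the upper face and has definite Grassmann parity $p_i$. The exponential series converges absolutely, so the squared supremum norms of the $C_i$ are summable.

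Now cut any box along direction $\mu$ into an even number $q$ of slabs of thickness $\ell$, labeled $0,\dots,q-1$. Let $\Theta_k$ reflect in the plane just below slab $k$. Then $\rho_k=\Theta_k\cdots\Theta_1$, with $\rho_0=1$, carries slab $0$ to slab $k$. The layer below slab $0$ has the weight (\ref{eq:layer}), and the layer above it can be written $\sum_jC'_j\,\Theta_1C'_j$ with $C'_j$ in slab $0$. For an even observable $Y$ in slab $0$, define the Hilbert--Schmidt matrix
\beq
A[Y]_{ij}=\int_{\text{slab }0}C_i\,e^{-S_0}\,Y\,C'_j ,
\eeq
where $S_0$ is the action inside the slab. With $A_k=A[Y_k]$, we claim that
\beq
Z\,\Big\langle\prod_{k=0}^{q-1}\rho_kY_k\Big\rangle
=\Tr\big(A_0A_1^\dagger A_2\cdots A_{q-1}^\dagger\big).
\label{eq:trace}
\eeq

To see this, write the layers and slabs in order, translating the two layer expansions by multiples of $2\ell$. Each even slab gives a matrix $A_k$. The factors in slab $1$ combine into $\Theta_1(C_ie^{-S_0}Y_1C'_j)$. Since $\Theta$ maps $\bpsi_x\psi_x$ to $\bpsi_{Rx}\psi_{Rx}$, it preserves the Grassmann measure, and the integral is $(A_1)_{ij}^*$. The other odd slabs work in the same way. To complete the last slab, the initial factor $\Theta_0C_i$ must be moved to the far right, at the cost of a sign $(-1)^{p_i}$. Translating this factor once around the antiperiodic box gives the same sign again. The two signs cancel, proving Eq.~(\ref{eq:trace}).

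Three inequalities follow. First, insert the full reflected pattern $\prod_BX_B$, and call the unnormalized integral $Z_X$. In each direction $Z_X=\Tr(AA^\dagger)^{q/2}\ge0$. In particular $Z>0$ in all our boxes once it is nonzero in one. Multiplying one side by $s$, with the others fixed, gives
\beq
Z_X(sL_\mu)\le Z_X(L_\mu)^s .
\label{eq:up}
\eeq

Second, take $X=1$ and slabs of thickness $2$, with $L_\mu$ a multiple of $8$. For the positive matrix $T=(AA^\dagger)^{L_\mu/8}$ we have $Z(L_\mu/2)=\Tr T$, $Z(L_\mu)=\Tr T^2$ and $Z(sL_\mu)=\Tr T^{2s}$. This shows that $\delta\ge0$. The largest eigenvalue of $T$ is at least $\Tr T^2/\Tr T$, so
\beq
Z(sL_\mu)\ge\big[Z(L_\mu)/Z(L_\mu/2)\big]^{2s}.
\label{eq:down}
\eeq

Third, H\"older's inequality bounds the modulus of the trace in Eq.~(\ref{eq:trace}) by $\prod_k[\Tr(A_kA_k^\dagger)^{q/2}]^{1/q}$. Taking $Y_0=Y$ and all other $Y_k=1$ gives $|\langle Y\rangle|\le\langle\prod_k\rho_kY\rangle^{1/q}$. Applied in the four directions in turn, this is the chessboard estimate
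\beq
\big|\langle X\rangle_{sL}\big|\le W_{sL}[X]^{1/(s^4n)},
\label{eq:chess}
\eeq
where the block side is still $\ell$.

It remains to bring the right side of Eq.~(\ref{eq:chess}) back to the box $L^4$. Let $h_j$ be $s^{-j}\ln Z$ for a box with $j$ sides $sL$ and $4-j$ sides $L$. Let $h'=\ln Z(L/2,L,L,L)$, so that $\delta=2h'-h_0$. Apply Eq.~(\ref{eq:down}) to side $j+1$, and bound its denominator by using Eq.~(\ref{eq:up}) on the first $j$ sides. This gives $h_{j+1}\ge2h_j-2h'$, or
\beq
h_0-h_{j+1}\le2(h_0-h_j)+\delta .
\eeq
The successive bounds are $\delta$, $3\delta$, $7\delta$ and $15\delta$. Thus, for hypercubic boxes,
\beq
s^{-4}\ln Z_{sL}\ge\ln Z_L-15\,\delta(L).
\label{eq:free}
\eeq
Using Eq.~(\ref{eq:up}) four times for the numerator of $W_{sL}=Z_X/Z$, and Eq.~(\ref{eq:free}) for the denominator, we find $W_{sL}\le(e^{15\delta}W_L)^{s^4}$. With Eq.~(\ref{eq:chess}), this proves Eq.~(\ref{eq:enclosure}).

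We turn next to the massless continuum theory. Let $\Phi^{ij}=\bpsi^j\frac12(1-\gamma_5)\psi^i$ be the renormalized chiral density, with flavor indices $i,j$. For staggered quarks it is built from the usual bilinears on $2^4$ hypercubes. The chirally invariant product
\beq
\mathcal G(x,y)=\frac{2}{N_f}\tr\big[\Phi(x)\Phi^\dagger(y)+\Phi(y)\Phi^\dagger(x)\big]
\eeq
has an infinite-volume expectation value $G(x-y)$. Its limit at large separation is $\Sigma^2$, the square of the condensate per flavor. Inside the conformal window $\Sigma=0$.

Put the origin at the center of a block, and let $D_\pm$ be the four-dimensional cubes of side $\ell/8$ centered at $\pm(\ell/8)\hat1$. For $\lambda=1,2$, let $P_\lambda$ be the average of $\mathcal G(x,y)$ over $x\in\lambda D_+$ and $y\in\lambda D_-$. Define
\beq
Q=\tfrac13\,(4P_2-P_1).
\eeq
All these cubes lie strictly inside the block, and they are unions of hypercubes when $\ell/a$ is a multiple of $32$. For a constant $c$, the polynomials $W_L[c-Q]$ and $W_L[P_2-c]$ involve $\Phi$ only at separated points. They therefore contain no contact terms.

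We assume that the massless continuum limit exists, in the following sense. Along a sequence $a\to0$, with $\beta$ and $m$ tuned and physical lengths held fixed:

(i) The quantity $\delta(L)$ and the two polynomials above have finite limits.

(ii) The infinite-volume function $G$, averaged over separated cubes, tends to a limit of the K\"all\'en--Lehmann form \cite{KL}
\beq
G(x)=\Sigma^2+\int d\varrho(M)\,\frac{MK_1(M|x|)}{4\pi^2|x|},\qquad d\varrho\ge0 .
\label{eq:KL}
\eeq

The infinite-volume limit is taken first, along any convergent subsequence of boxes of side $k!\,a$. Equation~(\ref{eq:KL}) holds in any unitary relativistic theory. Neither assumption refers to the spectrum, to confinement, or to the beta function. From here on, all quantities denote continuum limits.

Our main result is the following. \emph{For every $L$, every even $b$, and all real $c$ and $c'$,}
\beq
c-\|c-Q\|_L\;\le\;\Sigma^2\;\le\;c'+\|P_2-c'\|_L .
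\label{eq:main}
\eeq
\emph{In particular, define}
\beq
w(L)=\sup_{c>0}\big\{-\ln W_L[1-Q/c]\big\},\qquad u(L)=\frac{w(L)}{\delta(L)} .
\eeq
\emph{If $w>15\,\delta$, that is, if}
\beq
u(L)>15
\label{eq:crit}
\eeq
\emph{for one $L$ and one $b$, then $\Sigma>0$ and the theory lies outside the conformal window.}

For the proof, note that $(zK_1(z))'=-zK_0(z)<0$. By Eq.~(\ref{eq:KL}), the function $x^2[G(x)-\Sigma^2]$ is then nonnegative and nonincreasing in $|x|$. Hence
\beq
0\le4\,[G(2x)-\Sigma^2]\le G(x)-\Sigma^2 .
\eeq
Averaging over the two cubes gives, in infinite volume,
\beq
\langle Q\rangle_\infty\le\Sigma^2\le\langle P_2\rangle_\infty .
\label{eq:sandwich}
\eeq
The right side of Eq.~(\ref{eq:enclosure}) does not depend on $s$, so we may take $s\to\infty$ and then $a\to0$. This yields $|c-\langle Q\rangle_\infty|\le\|c-Q\|_L$ and $|\langle P_2\rangle_\infty-c'|\le\|P_2-c'\|_L$, and Eq.~(\ref{eq:main}) follows. If $w>15\delta$, then $\|1-Q/c\|_L<1$ for some $c>0$. The lower bound $c\,(1-\|1-Q/c\|_L)$ is then positive, which completes the proof.

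The overall normalization of $\Phi$ is absorbed in $c$, so $u$ does not depend on a renormalization scale. At fixed $b$ it depends on the single length $L$, like a finite-volume running coupling. A theory inside the window must obey $u(L)\le15$ at every scale.

Two free-field examples explain the form of the test. If a running mass anomalous dimension is defined by $\langle P_1\rangle_\infty/\langle P_2\rangle_\infty=4^{3-\gamma}$, then $\langle Q\rangle_\infty>0$ means $\gamma>2$. This is the familiar unitarity limit \cite{Mack}, used here at a finite distance. A massless scalar has $\langle Q\rangle_\infty=\Sigma^2=0$, so positivity alone cannot lower that limit. Nor can the ordinary average $\langle Q\rangle_L$ be used in its place. A periodic scalar of small mass $M$ has $\langle Q\rangle_L=1/(M^2L^4)+O(L^{-2})>0$, although no symmetry is broken. The comparison with $\delta$ excludes such false signals.

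We now show that the bounds become exact for large boxes. For $O=Q$ or $P_2$, at fixed $\ell$, let
\beq
z_O(t)=\limsup_{k\to\infty}\;W_{2^k\ell}[1+tO]^{1/16^k}.
\eeq
The quantity $-\ell^{-4}\ln z_O(t)$ is the shift in vacuum energy density caused by a chirally symmetric perturbation of strength $t$. A kink at $t=0$ would put the massless theory exactly at a first-order transition. By absence of phase coexistence we mean that both functions $z_O$ are differentiable at $t=0$, for a sequence $\ell\to\infty$.

\emph{In the absence of phase coexistence, the supremum of the lower bounds in Eq.~(\ref{eq:main}) and the infimum of the upper bounds both equal $\Sigma^2$. Chiral symmetry is then broken if and only if Eq.~(\ref{eq:crit}) holds in some finite box.}

The proof starts by showing that $\delta$ grows more slowly than the volume. On the lattice, Eq.~(\ref{eq:up}) applied to three sides gives $\delta(2L)\le16\ln Z_L-\ln Z_{2L}$. Summing over successive doublings and using Eq.~(\ref{eq:free}), we obtain
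\beq
\sum_{k=1}^{K}\frac{\delta(2^kL)}{16^k}
\le\ln Z_L-\frac{\ln Z_{2^KL}}{16^K}\le15\,\delta(L).
\eeq
The inequality between the outer expressions survives the continuum limit for every $K$. Therefore $\delta(2^k\ell)/16^k\to0$, and $\limsup_k\|1+tO\|_{2^k\ell}=z_O(t)$.

Equation~(\ref{eq:enclosure}) now gives $z_O(t)\ge1+t\langle O\rangle_\infty$ for both signs of $t$, with equality at $t=0$. Differentiability forces $z_O'(0)=\langle O\rangle_\infty$. Choose $c=1/t$ and $c'=-1/t$ with $t>0$. As $k\to\infty$, the bounds in Eq.~(\ref{eq:main}) become at least as strong as
\beq
\frac{1-z_Q(-t)}{t}\le\Sigma^2\le\frac{z_{P_2}(t)-1}{t}.
\eeq
As $t\to0$, the two sides tend to $\langle Q\rangle_\infty$ and $\langle P_2\rangle_\infty$. Both of these tend to $\Sigma^2$ as $\ell\to\infty$, because $G(x)-\Sigma^2=O(x^{-2})$. If $\Sigma>0$, some finite box therefore gives a positive lower bound with $c>0$, and this is Eq.~(\ref{eq:crit}).

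The number of blocks required can be found from the chiral Lagrangian. This step is an effective-theory calculation, and none of the proofs above depends on it. Suppose that the only massless particles are $N_f^2-1$ pions with decay constant $F$, and let $FL\to\infty$ at fixed $b$. The integral over the constant pion mode gives \cite{HL}
\beq
Z\propto(FL)^{N_f^2-1}e^{-vV}\big[1+O\big((FL)^{-2}\big)\big],
\eeq
where $v$ is the vacuum energy density, $V$ is the volume, and the prefactor depends on the shape of the box. Hence $\delta=(N_f^2-1)\ln(FL)+O(1)$.

The constant mode cancels in $\mathcal G$, whose expansion about $\Sigma^2$ begins at second order in the remaining modes. Each of these modes is of relative size $1/(FL)$. Every factor $1-Q/\Sigma^2$ is therefore $O((FL)^{-2})$, and $w\ge2n\ln(FL)-O(1)$. It follows that
\beq
\liminf_{L\to\infty}u(L)\ge\frac{2b^4}{N_f^2-1}.
\eeq
For $b=6$ the right side is $41.1$, $32.4$, $26.2$ and $18.1$ at $N_f=8$, $9$, $10$ and $12$. This one choice of $b$ would thus detect chiral symmetry breaking anywhere in the disputed range. The relative width of the optimal interval (\ref{eq:main}) falls at least as fast as $(FL)^{-2+15(N_f^2-1)/n}$. For $N_f=8$ and $b=6$ the exponent is about $-1.27$.

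On the conformal side, setting $c'=0$ gives $\Sigma^2\le(e^{15\delta}W_L[P_2])^{1/n}$. If, at fixed $b$, $\delta(L)$ stays bounded and $W_L[P_2]\to0$, as they do in finite-size scaling at an IRFP, then $\Sigma=0$. Any finite range of $L$, however, gives only an upper bound on $\Sigma$.

In summary, we have shown that two finite boxes bound the local observables of the infinite lattice theory, at any coupling and for any $N_f$. Given the continuum limit, they also bound the chiral condensate from both sides. A single value $u(L)>15$ excludes a theory from the conformal window, whatever its coupling does at larger distances. Away from phase coexistence, every chirally broken theory can be excluded in this way.

Whether $N_f=8$ or $9$ meets the condition remains open. To our knowledge $W_L$ has not been measured, and measuring it may be expensive. It is a correlation function of high order that must be resolved down to $e^{-15\delta}$, and its integrand need not be positive on each gauge configuration. The proof also relies on the reflection positivity of Eq.~(\ref{eq:S}), which smeared and improved actions generally lack. Block observables that are cheaper to sample would therefore be valuable. Since the derivation of Eq.~(\ref{eq:enclosure}) used only the unitarity of the link matrices, it applies equally to other compact gauge groups and fermion representations.

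\end{document}
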